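\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand\Cb{\mathbb{C}}
\newcommand\Qb{\mathbb{Q}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Pb{\mathbb{P}}
\newcommand\EQ{\mathcal{E}_{\mathbb Q}}
\newcommand\EC{\mathcal{E}_{\mathbb C}}
\newcommand\bd{\mathbf{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\noindent{\LARGE\textbf{Tau functions of algebraic isomonodromic deformations}}
\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the Jimbo-Miwa-Ueno tau function of an algebraic solution of the Schlesinger equations with rational local exponents is itself algebraic. In every rank, the tau function is an algebraic function times rational powers of determinants attached to the eigenspaces of the residues. In rank two (Painlev\'e VI, Garnier systems) it is always algebraic, and the proof needs no classification of solutions. For arbitrary exponents and Zariski dense monodromy in rank two, it is a product of complex powers of algebraic functions. In rank three we construct an algebraic solution with rational exponents and irreducible monodromy whose tau function is transcendental. The main tool is a closed formula for the $p$-curvature of the Jimbo-Miwa-Ueno form.
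\end{abstract}

\section{Introduction}

Algebraic solutions have a special place in the theory of isomonodromic deformations. They are tied to finite orbits of braid groups on character varieties \cite{DM,Cousin}, and the search for them led, in the case of Painlev\'e VI, to the classification of Lisovyy and Tykhyy \cite{LT}. Much less is known about their tau functions.

Consider a Fuchsian system of rank $N$,
\begin{equation}\label{fuchs}
\partial_z\Phi=A(z)\Phi,\qquad A(z)=\sum_{i=1}^n\frac{A_i}{z-a_i},\qquad A_\infty:=-\sum_{i=1}^nA_i .
\end{equation}
The eigenvalues of $A_1,\ldots,A_n,A_\infty$ are called its exponents. Monodromy preserving deformations of \eqref{fuchs} are governed by the Schlesinger equations
\begin{equation}\label{schles}
dA_i=\sum_{j\ne i}[A_j,A_i]\,d\ln(a_i-a_j).
\end{equation}
Jimbo, Miwa and Ueno \cite{JMU} attach to each solution a closed 1-form and its exponentiated primitive,
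\begin{equation}\label{jmu}
d\ln\tau=\omega:=\sum_{i<j}\Tr(A_iA_j)\,d\ln(a_i-a_j).
\end{equation}

For an algebraic solution, \eqref{jmu} says only that $\ln\tau$ is an abelian integral. For $\tau$ to be algebraic, the residues of $\omega$ must be rational, the divisor they form must be torsion, and a remaining holomorphic differential must vanish. The last two conditions are far from automatic: the solution curves of Painlev\'e VI have genus up to $7$ \cite{Boalch}. The rank one example $\tau=\prod_{i<j}(a_i-a_j)^{A_iA_j}$ shows that algebraicity should be expected only for rational exponents.

Tau functions have been found for particular algebraic solutions by direct integration \cite{Masuda,GIL}, or from theta function formulas when the monodromy is of quasi-permutation type \cite{KK,Korotkin,Mangazeev}. We know of no result on the nature of $\tau$ for a general algebraic solution, nor have we seen the question stated in this generality. The closest general theorems are that of Reznikov \cite{Reznikov}, by which the higher Chern-Simons classes of flat bundles on projective varieties are torsion, and its recent extension by Iyer and Simpson \cite{IS} to canonical extensions with unipotent local monodromy. Combined with a Riemann-Roch theorem, these may well give another approach to the case of nilpotent residues. We do not use them. As we shall see, non-zero exponents bring a genuine obstruction.

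The purpose of this paper is to answer the question for all rational exponents and all ranks. We prove that
\begin{equation}\label{introprod}
\tau=(\text{algebraic function})\cdot\prod_{\nu,\theta}\Delta_{\nu\theta}^{\,\theta}.
\end{equation}
Here $\theta$ runs over the distinct eigenvalues of $A_\nu$, and $\Delta_{\nu\theta}$ is the determinant of a horizontal frame of the corresponding generalized eigenspace. Resonances, Jordan blocks and reducible monodromy are all allowed. We then show that:
\begin{itemize}
\item in rank two, $\tau$ is always algebraic;
\item in any rank, $\tau$ is algebraic if the system \eqref{fuchs} is of geometric origin;
\item in rank three, $\tau$ can be transcendental, even for irreducible monodromy and non-resonant exponents.
\end{itemize}
For irrational exponents we prove that $\tau$ is a product of complex powers of algebraic functions as soon as the $\Delta_{\nu\theta}$ are. We verify this condition in rank two for Zariski dense monodromy. The other cases with irrational exponents are not decided here.

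The proofs are arithmetic. By a theorem of D.~V. and G.~V. Chudnovsky \cite{CC}, the algebraicity of $\exp\int\omega$ can be tested modulo primes; Kontsevich \cite{Kontsevich} has used it in a similar way for a determinant of a different kind. The new ingredient is a formula for the $p$-curvature of $\omega$. That Lax pairs in characteristic $p$ produce integrals of motion is known from the work of Joshi, Lasic Latimer and Roffelsen \cite{JR,JLR}, and the $p$-curvature of the isomonodromy foliation has been studied by Lam and Litt \cite{LL1,LL2}. The computation below is elementary and independent of these papers.

Section~\ref{secp} is set entirely in characteristic $p$ and leads to the $p$-curvature formula (Theorem~\ref{theop}). In Section~\ref{sec0} we return to the complex numbers, prove \eqref{introprod} (Theorem~\ref{theomain}) and derive the statements listed above. The rank two results are collected in Theorem~\ref{theotwo}, and the rank three example is Theorem~\ref{theothree}.

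\section{Positive characteristic}\label{secp}

\subsection{Lax pair and its $p$-curvatures}

Let $p$ be an odd prime. If $\delta$ is a derivation of a commutative $\Fb_p$-algebra and $b$ is a square matrix, then $(\delta-b)^p-\delta^p$ is again a matrix, called the $p$-curvature of $\delta-b$, see \cite[\S5]{Katz}. For scalar $b$ it equals $-b^p-\delta^{p-1}b$. In general, its trace is the $p$-curvature of $\delta-\Tr b$. We use three standard identities:
\begin{gather}
\sum\nolimits_{k=0}^{p-1}X^kYX^{p-1-k}=\ad_X^{\,p-1}Y,\label{id1}\\
(X+Y)^p=X^p+Y^p+\ad_X^{\,p-1}Y\quad\text{if the operators }\ad_X^{\,k}Y,\ k\ge0,\text{ commute},\label{id2}\\
x^p\nabla^p=(x\nabla)^p-x\nabla\quad\text{if }[\nabla,x]=1.\label{id3}
\end{gather}

The index $i$ always runs over $1,\ldots,n$, and $\nu$ over $1,\ldots,n,\infty$. We allow an arbitrary gauge term $b_\infty$ and write the Schlesinger equations along $\delta$ as
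\begin{equation}\label{schlesp}
\delta A_\nu=[b_\nu,A_\nu],\qquad b_i:=b_\infty+\sum_{j\ne i}A_j\,\frac{\delta a_i-\delta a_j}{a_i-a_j}.
\end{equation}
The equation for $\nu=\infty$ follows from the others.

It is convenient to work with the universal solution. Let $R_0$ be the polynomial ring over $\Fb_p$ in the symbols $\delta^ma_i$ and the entries of $\delta^mb_\infty$, $0\le m<p$, with all $a_i-a_j$ inverted. It has an obvious derivation $\delta$ with $\delta^p=0$. Let $R$ be the polynomial ring over $R_0$ in the entries of $A_1,\ldots,A_n$, and extend $\delta$ to $R$ by \eqref{schlesp}. Note that $\delta^p$ need not vanish on $R$. Any solution of \eqref{schlesp} in a differential field with $\delta^p=0$ is the image of this one under a differential homomorphism.

Set $\delta z=0$. The equations \eqref{schlesp} say that the two operators
\[
\nabla_z=\partial_z-A(z),\qquad \nabla_\delta=\delta-b_\infty+\sum_i\frac{\delta a_i\,A_i}{z-a_i}
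\]
commute.

\begin{defin}\label{defp}
Let $H=\sum_{i<j}\Tr(A_iA_j)\frac{\delta a_i-\delta a_j}{a_i-a_j}$. We denote by $\psi(z)$, $\varphi(z)$, $\Psi_\nu$ and $h$ the $p$-curvatures of $\nabla_z$, $\nabla_\delta$, $\delta-b_\nu$ and $\delta-H$. We also set
\[
c_i=(\delta a_i)^p,\qquad L_\nu=A_\nu-A_\nu^p,\qquad Q(z)=\tfrac12\Tr\psi(z)^2,
\]
and write $Q_i$ for the coefficient of $(z-a_i)^{-p}$ in the Laurent expansion of $Q$ at $a_i$.
\end{defin}

The matrices $\psi$ and $\varphi$ are rational in $z$, with poles only at the $a_i$.

\begin{lemma}\label{lemloc}
Put $x=z-a_i$ and $\chi_i:=\varphi+c_i\psi$. Then
\begin{align*}
x^p\psi&=L_i+O(x), & \chi_i&=\Psi_i+O(x) &&\text{at }z=a_i,\\
z^p\psi&=-L_\infty+O(z^{-1}), & \varphi&=\Psi_\infty+O(z^{-1}) &&\text{at }z=\infty .
\end{align*}
\end{lemma}

\begin{proof}
The operator $x\nabla_z$ preserves power series in $x$ and acts as $-A_i$ modulo $x$. The operator $z\nabla_z$ preserves power series in $z^{-1}$ and acts as $A_\infty$ modulo $z^{-1}$. The two statements on $\psi$ thus follow from \eqref{id3}. Modulo $z^{-1}$, the operator $\nabla_\delta$ acts as $\delta-b_\infty$, which gives the statement on $\varphi$.

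Now let $E=\nabla_\delta+\delta a_i\nabla_z$. We have $\ad^k_{\nabla_\delta}(\delta a_i\nabla_z)=(\delta^{k+1}a_i)\nabla_z$ and $\delta^pa_i=0$. Hence $E^p=\delta^p+\chi_i$ by \eqref{id2}. On the other hand,
\[
E=(\delta+\delta a_i\,\partial_z)-b_\infty-\sum_{j\ne i}\frac{(\delta a_i-\delta a_j)A_j}{z-a_j}.
\]
Both $\delta+\delta a_i\partial_z$ and $\delta^p$ annihilate $x$, so they act on series in $x$ coefficient by coefficient. Therefore $E$ preserves power series and acts as $\delta-b_i$ modulo $x$. It follows that $\chi_i=\Psi_i+O(x)$.
\end{proof}

\subsection{The $p$-curvature formula}

We first express $h$ through the $p$-curvatures of the Lax pair, without assuming that $\delta^p=0$.

\begin{lemma}\label{lemuniv}
In the ring $R$ one has
\begin{equation}\label{univ}
h=\sum_\nu\Tr(A_\nu\Psi_\nu)-\sum_ic_iQ_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=h-\sum_\nu\Tr(A_\nu\Psi_\nu)+\sum_ic_iQ_i$. Denote by $\bd:R\to\Omega_{R/R_0}$ the differential in the entries of the $A_i$. Since $\delta$ preserves $R_0$, it acts on $\Omega_{R/R_0}$ as a Lie derivative and commutes with $\bd$. By \eqref{id1},
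\[
\bd h=-\delta^{p-1}\bd H,\qquad \bd\Psi_\nu=-\ad_{\delta-b_\nu}^{\,p-1}\bd b_\nu,\qquad \bd\psi=-\ad_{\nabla_z}^{\,p-1}\bd A .
\]

Let us show that $\bd F=0$. Because $A_\nu$ commutes with $\delta-b_\nu$, we have $\Tr(A_\nu\ad_{\delta-b_\nu}Y)=\delta\Tr(A_\nu Y)$ for any $Y$. Moreover $\sum_\nu\Tr(A_\nu\,\bd b_\nu)=\bd H$, directly from the definitions. Hence $\sum_\nu\Tr(A_\nu\,\bd\Psi_\nu)=\bd h$, that is,
\begin{equation}\label{step1}
\bd\Bigl(h-\sum\nolimits_\nu\Tr(A_\nu\Psi_\nu)\Bigr)=-\sum\nolimits_\nu\Tr(\Psi_\nu\,\bd A_\nu).
\end{equation}
In the same way, $\psi$ commutes with $\nabla_z$, so that $\bd Q=-\partial_z^{p-1}\Tr(\psi\,\bd A)$. Since $\partial_x^{p-1}x^{-1}=-x^{-p}$, this gives $\bd Q_i=\res_{a_i}\Tr(\psi\,\bd A)$. Substitute $c_i\psi=\chi_i-\varphi$ and use Lemma~\ref{lemloc} together with the residue theorem:
\begin{align*}
\sum\nolimits_ic_i\,\bd Q_i&=\sum\nolimits_i\res_{a_i}\Tr(\chi_i\,\bd A)-\sum\nolimits_i\res_{a_i}\Tr(\varphi\,\bd A)\\
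&=\sum\nolimits_i\Tr(\Psi_i\,\bd A_i)+\Tr(\Psi_\infty\,\bd A_\infty).
\end{align*}
This cancels \eqref{step1}. So $F$ is a polynomial over $R_0$ in the $p$-th powers of the entries of the $A_i$.

Next we bound its degree in these entries. The derivation $\delta$ raises the degree by at most one, so $\delta^{p-1}H$ and $\Tr(A_\nu\Psi_\nu)$ have degree at most $p+1<2p$. Also $\psi=-A^p$ up to terms of lower degree, and $\frac12\Tr A^{2p}=\bigl(\frac12\Tr A^2\bigr)^p$. The part of $F$ of top degree $2p$ is therefore
\[
-H^p+\Bigl(\sum\nolimits_i\delta a_i\,\res_{a_i}\tfrac12\Tr A^2\Bigr)^p=-H^p+H^p=0 .
\]
Thus $F$ has degree at most one in the $p$-th powers, and each of its monomials involves at most one matrix $A_i$.

It remains to evaluate $F$ when all $A_j$ with $j\ne i$ are set to zero. The ideal generated by their entries is stable under $\delta$. Modulo this ideal, $H=0$, $b_i=b_\infty$ and $A_\infty=-A_i$. Hence $h=0$ and $\sum_\nu\Tr(A_\nu\Psi_\nu)=0$. Finally $\psi=L_i(z-a_i)^{-p}$ by \eqref{id3}, so all $Q_j$ vanish. We conclude that $F=0$.
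\end{proof}

\begin{theo}\label{theop}
For any solution of \eqref{schlesp} in a field $k$ of odd characteristic $p$ on which $\delta^p=0$, one has
\begin{gather}
\sum_ic_iQ_i=\frac12\sum_\nu\Tr(L_\nu\Psi_\nu),\label{Qrel}\\
h=\frac12\sum_\nu\Tr\bigl((A_\nu+A_\nu^p)\Psi_\nu\bigr).\label{pform}
\end{gather}
\end{theo}

\begin{proof}
Now $\varphi=\nabla_\delta^p$ commutes with $\nabla_z$. Hence $T=\Tr(\varphi\psi)$ satisfies $\partial_zT=0$, and is a rational function of $z^p$. Write $T=\Tr(\chi_i\psi)-2c_iQ$. By Lemma~\ref{lemloc}, the coefficient of $(z^p-a_i^p)^{-1}$ in $T$ is $\Tr(\Psi_iL_i)-2c_iQ_i$, and $T=-\Tr(\Psi_\infty L_\infty)z^{-p}+O(z^{-2p})$ at infinity. The residue theorem in the variable $z^p$ gives \eqref{Qrel}. Substituting this into \eqref{univ} gives \eqref{pform}.
\end{proof}

In this situation $\Psi_\nu=(\delta-b_\nu)^p$ commutes with $A_\nu$, and $\varphi$ commutes with $\psi$.

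\begin{cor}\label{cornil}
Under the assumptions of Theorem~\ref{theop}, if $\psi$ is nilpotent then $h=0$.
\end{cor}

\begin{proof}
The matrices $\varphi$ and $\chi_i$ differ by a nilpotent matrix that commutes with them. They therefore have the same characteristic polynomial and the same semisimple part. By Lemma~\ref{lemloc}, the coefficients of this polynomial are regular on all of $\Pb^1$, hence independent of $z$.

Choose a polynomial $f$ over $\bar k$ such that $f(M)$ is the semisimple part of every matrix $M$ with this characteristic polynomial. Then $S=f(\varphi)=f(\chi_i)$ is regular on $\Pb^1$. So it is constant, and equals the semisimple part $f(\Psi_\nu)$ of every $\Psi_\nu$. Both $\Psi_\nu-S$ and $L_\nu$ are nilpotent, the latter by Lemma~\ref{lemloc}. They commute with $A_\nu$ and $\Psi_\nu$. Now \eqref{pform} gives $h=\sum_\nu\Tr(A_\nu\Psi_\nu)=\Tr\bigl(S\sum_\nu A_\nu\bigr)=0$.
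\end{proof}

\begin{rmk}
Up to sign, the first sum in \eqref{univ} is the value on $\delta^p$ of the form $\sum_\nu\Tr(A_\nu\,dG_\nu G_\nu^{-1})$, where $\delta G_\nu=b_\nu G_\nu$. This form appears in the extension of $\omega$ to monodromy data by Its, Lisovyy and Prokhorov \cite{ILP}. Combinations of the kind found in \eqref{univ} also occur in the theory of restricted symplectic structures \cite{BK}.
\end{rmk}

\section{Algebraic solutions}\label{sec0}

\subsection{Notation and setting}

Let $K$ be the function field of a smooth complex variety $\mathcal B$. We shrink $\mathcal B$ whenever convenient.

\begin{defin}\label{defalg}
An algebraic solution of the Schlesinger equations consists of distinct elements $a_1,\ldots,a_n\in K$, $n\ge2$, matrices $A_i$ over $K$, and a matrix $B_\infty$ of rational 1-forms on $\mathcal B$, such that the connection
\begin{equation}\label{Omega}
\nabla=d-B_\infty-\sum_iA_i\,d\ln(z-a_i)
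\end{equation}
on $\mathcal B\times\Pb^1$ is integrable. The solution is complete if the ratios $(a_i-a_1)/(a_2-a_1)$, $i\ge3$, are algebraically independent over $\Cb$.
\end{defin}

For $B_\infty=0$ this is exactly \eqref{schles}. In general, conjugation by a local solution of $dg=B_\infty g$ leads back to \eqref{schles} and does not change $\omega$. We keep $B_\infty$ because the matrices attached to an algebraic solution of Painlev\'e VI are a priori algebraic only up to such a conjugation \cite{JM}. Complete solutions are the algebraic solutions in the usual sense; the others are algebraic along a subvariety of the space of pole positions.

Put $B_i=B_\infty+\sum_{j\ne i}A_j\,d\ln(a_i-a_j)$. In the coordinate $x=z-a_\nu$ (with $x=1/z$ for $\nu=\infty$) one has $\nabla=d-A_\nu\,d\ln x-B_\nu$, up to terms of the form $O(1)\,dx$ and terms vanishing at $x=0$. Integrability of $\nabla$ implies that each $d-B_\nu$ is integrable and commutes with $A_\nu$. The exponents are therefore constants, and $d-B_\nu$ preserves the generalized eigenspace $V_{\nu\theta}\subseteq K^N$ of each exponent $\theta$.

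Choose a basis of $V_{\nu\theta}$, in which $d-B_\nu$ becomes $d-M_{\nu\theta}$, and set
\[
\eta_{\nu\theta}=\Tr M_{\nu\theta},\qquad \Delta_{\nu\theta}=\exp\int\eta_{\nu\theta}.
\]
The form $\eta_{\nu\theta}$ is closed, and $\Delta_{\nu\theta}$ is the determinant of a horizontal frame of $V_{\nu\theta}$. A change of basis multiplies $\Delta_{\nu\theta}$ by an element of $K$.

Denote by $\EQ$ and $\EC$ the spans over $\Qb$ and $\Cb$ of the forms $d\ln f$, $f\in K^*$. Taking traces, one sees that membership in these spaces is unaffected by finite extensions of $K$. Thus $\tau$ is algebraic if and only if $\omega\in\EQ$, and it is a product of complex powers of algebraic functions if and only if $\omega\in\EC$.

To reduce modulo primes, choose a model. By this we mean a finitely generated ring $\Lambda\subset\Cb$ containing $\frac12$, and a $\Lambda$-algebra $\mathcal O\subset K$ which is \'etale over a polynomial ring $\Lambda[t_1,\ldots,t_r]$, has geometrically integral fibres, and satisfies $K=\operatorname{Frac}(\mathcal O\otimes_\Lambda\Cb)$. The model can be enlarged to contain any finite amount of data, and we always assume this done. For a maximal ideal $\mathfrak m\subset\Lambda$, the field $k=\operatorname{Frac}(\mathcal O/\mathfrak m\mathcal O)$ has odd characteristic $p$, and each coordinate derivation $\delta=\partial/\partial t_l$ satisfies $\delta^p=0$. Section~\ref{secp} then applies, with $b_\nu=B_\nu(\delta)$ and $H=\omega(\delta)$.

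For a closed form $\sigma$, let $h(\sigma)$ denote the $p$-curvature of $\delta-\sigma(\delta)$ in $k$. It is $\Fb_p$-linear in $\sigma$. In terms of the Cartier operator $\mathsf C$,
\begin{equation}\label{cartier}
h(\sigma)=\bigl((\mathsf C\sigma-\sigma)(\delta)\bigr)^p .
\end{equation}
We use the following known result, which is the rank one case of Grothendieck's $p$-curvature conjecture. Over number fields it is due to the Chudnovskys \cite{CC}, see also \cite{Bost}. The passage to arbitrary fields of characteristic zero is due to Andr\'e \cite{Andre}.

\begin{theo}[Chudnovsky, Andr\'e]\label{theoCA}
Let $\sigma$ be a closed rational 1-form on $\mathcal B$. If, for some model, $h(\sigma)=0$ for all $\mathfrak m$ and all coordinate derivations, then $\sigma\in\EQ$.
\end{theo}

\subsection{Product formula}

\begin{theo}\label{theomain}
For an algebraic solution of any rank, set
\[
\sigma=\omega-\sum_\nu\sum_{\theta\in\Qb}\theta\,\eta_{\nu\theta},
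\]
where the inner sum is over the distinct rational exponents at $\nu$.
\begin{enumerate}
\item[(i)] If all exponents are rational, then $\sigma\in\EQ$. Thus \eqref{introprod} holds, and $\tau$ is algebraic if and only if $\prod_{\nu,\theta}\Delta_{\nu\theta}^{\,\theta}$ is.
\item[(ii)] If $\eta_{\nu\theta}\in\EC$ for every irrational exponent $\theta$, then $\sigma\in\EC$.
\end{enumerate}
\end{theo}

\begin{proof}
The matrix $\Psi_\nu$ preserves the reduction of $V_{\nu\theta}$, and its trace there is $h(\eta_{\nu\theta})$. On the same space, $A_\nu+A_\nu^p-\theta-\theta^p$ is nilpotent and commutes with $\Psi_\nu$. So \eqref{pform} reads $h(\omega)=\frac12\sum_{\nu,\theta}(\theta+\theta^p)h(\eta_{\nu\theta})$. A rational exponent reduces to an element of $\Fb_p$, and its term equals $h(\theta\eta_{\nu\theta})$. Hence
\begin{equation}\label{hsigma}
h(\sigma)=\frac12\sum_\nu\sum_{\theta\notin\Qb}(\theta+\theta^p)\,h(\eta_{\nu\theta}).
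\end{equation}
In case (i) the right side is zero, and Theorem~\ref{theoCA} concludes the proof.

In case (ii), choose $f_1,\ldots,f_s\in K^*$, multiplicatively independent modulo constants, such that the forms $\eta_{\nu\theta}$ in \eqref{hsigma} are linear combinations of the $d\ln f_m$. On a smooth projective model of $K$ the divisors of the $f_m$ are linearly independent. So there are prime divisors $D_1,\ldots,D_s$ for which the matrix $(\operatorname{ord}_{D_j}f_m)$ is invertible. Take a general curve $\Gamma_j$ meeting $D_j$ transversally at a general point $q_j$. There are unique constants $\gamma_m$ such that the restriction of
\[
\sigma'=\sigma-\sum\nolimits_m\gamma_m\,d\ln f_m
\]
to each $\Gamma_j$ has zero residue at $q_j$. Include all these data in the model, and invert in $\Lambda$ the determinant of the matrix of orders.

For a constant $\gamma$ we have $h(\gamma\,d\ln f)=(\gamma-\gamma^p)(\delta f/f)^p$. By \eqref{hsigma} and \eqref{cartier}, it follows that modulo $\mathfrak m$
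\[
\mathsf C\sigma'-\sigma'=\sum\nolimits_m e_m\,d\ln f_m
\]
for some $e_m$ in the finite field $\Lambda/\mathfrak m$. The Cartier operator commutes with restriction to $\Gamma_j$ and replaces residues by their $p$-th roots. The left side therefore has zero residue at every $q_j$, which forces all $e_m$ to vanish. Thus $h(\sigma')=0$, and $\sigma'\in\EQ$ by Theorem~\ref{theoCA}.
\end{proof}

\begin{rmk}
In particular, $\tau$ is algebraic when all residues are nilpotent. It is also algebraic when the exponents are rational and the linear systems $dG_\nu=B_\nu G_\nu$, which govern the leading terms of $\Phi$ at the singular points, have algebraic fundamental solutions.
\end{rmk}

\subsection{Applications}

\subsubsection{Systems of geometric origin}

We say that \eqref{fuchs} is of geometric origin if, as a differential module over $K(z)$, it is a subquotient of the de Rham cohomology of a smooth projective $K(z)$-variety with its Gauss-Manin connection.

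\begin{cor}\label{corgeom}
An algebraic solution for which \eqref{fuchs} is of geometric origin has an algebraic tau function.
\end{cor}

\begin{proof}
By Katz's theorem \cite[Theorem 10.0]{Katz}, Gauss-Manin connections have nilpotent $p$-curvature on a suitable model. This property passes to subquotients, so $\psi$ is nilpotent for all $\mathfrak m$. Apply Corollary~\ref{cornil} and Theorem~\ref{theoCA}.
\end{proof}

\subsubsection{Rank two}

\begin{theo}\label{theotwo}
Consider a complete algebraic solution of rank $N=2$, with any number of poles.
\begin{enumerate}
\item[(i)] If the exponents are rational, then $\tau$ is algebraic.
\item[(ii)] If the monodromy group of \eqref{fuchs} has Zariski dense image in $\mathrm{PGL}(2,\Cb)$, then for arbitrary exponents $\tau$ is a product of complex powers of algebraic functions.
\end{enumerate}
\end{theo}

\begin{proof}
Replace the connection matrix in \eqref{Omega} by its traceless part. This changes $\omega$ by $-\frac12\sum_{i<j}\Tr A_i\Tr A_j\,d\ln(a_i-a_j)$, which affects neither statement. From now on the $A_\nu$ and $B_\infty$ are traceless.

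(i) Modulo $\mathfrak m$, the matrices $L_\nu$ are nilpotent. Since $\psi$ commutes with $\nabla_z$, the function $Q$ is rational in $z^p$. By Lemma~\ref{lemloc} it has no double poles in this variable, and it is $O(z^{-3p})$ at infinity. Hence
\[
Q=\sum_i\frac{Q_i}{z^p-a_i^p},\qquad \sum_iQ_i=\sum_ia_i^pQ_i=0 .
\]
The right side of \eqref{Qrel} vanishes, so that also $\sum_i(\partial a_i/\partial t_l)^pQ_i=0$ for every $l$.

Completeness means that the vectors $(1)_i$, $(a_i)_i$ and $(\partial a_i/\partial t_l)_i$, $l=1,\ldots,r$, span $K^n$. After enlarging the model, their reductions span $k^n$, and so do their images under Frobenius. Therefore $Q=0$. We also have $\Tr\psi=0$, because $\Tr A=0$. A $2\times2$ matrix with $\Tr\psi=\Tr\psi^2=0$ is nilpotent. Corollary~\ref{cornil} and Theorem~\ref{theoCA} now give $\omega\in\EQ$.

(ii) By (i), we may assume that some exponent is irrational. By Theorem~\ref{theomain}(ii), it suffices to prove that $\eta_{\nu\theta}\in\EC$ for every exponent $\theta\ne0$.

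Let $X$ be a Zariski open subset of $\mathcal B\times\Pb^1$ on which $\nabla$ is regular. Its monodromy $\rho:\pi_1(X)\to\mathrm{SL}(2,\Cb)$ is Zariski dense and is not quasi-unipotent at infinity. By the theorem of Loray, Pereira and Touzet \cite[Theorem A]{LPT}, which extends \cite{CS}, the projectivization of such a representation factors through a morphism to an orbifold curve. After shrinking $X$, we obtain a morphism $\mu:X\to C$ to a smooth curve, and a regular singular connection $\nabla'$ of rank three on $C$ such that $\mu^*\nabla'$ has monodromy $\operatorname{Sym}^2\rho$. The monodromy group of $\nabla'$ is Zariski dense in $\mathrm{SO}(3,\Cb)$.

Restrict $\operatorname{Sym}^2\nabla$ and $\mu^*\nabla'$ to a fibre of $X\to\mathcal B$. They are regular singular and have the same irreducible monodromy, so they are isomorphic. Take the fibre over a point which is generic over a countable field of definition. It follows that the $\partial_z$-horizontal homomorphisms between the two modules over $K(z)$ form a line over $K$. This line carries an integrable connection $d-\beta$, and
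\begin{equation}\label{twist}
\operatorname{Sym}^2\nabla\cong\mu^*\nabla'\otimes(d-\beta).
\end{equation}
Comparing determinants shows that $\beta\in\EQ$.

Let $\pm\theta\ne0$ be the exponents at $\nu$, with the sign chosen so that $2\theta$ is not a negative integer. The solutions of \eqref{fuchs} in $x^\theta K[[x]]^2$ then form a line over $K$. This line is preserved by the components of $\nabla$ taken at fixed $x$, which act on it through the form $\eta_{\nu\theta}$. Passing to the symmetric square and using \eqref{twist}, we find in $\mu^*\nabla'\otimes K((x))$ a rank one subconnection
\begin{equation}\label{sub}
d-\bigl(2\theta\,d\ln x+2\eta_{\nu\theta}-\beta\bigr).
\end{equation}

Suppose that $\mu$ is non-constant along the divisor $x=0$. Then $\mu^*\nabla'$ is regular at its generic point, and \eqref{sub} restricts to a rank one subconnection of the pull-back of $\nabla'$ by a dominant map $\mathcal B\dashrightarrow C$. The monodromy group of this pull-back has finite index in that of $\nabla'$, so it is irreducible. This is a contradiction.

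Hence $\mu$ maps the divisor to a point of the completion of $C$. Let $u$ be a local parameter there. Over $\Cb((u))$, the connection $\nabla'$ is a successive extension of connections $d-\vartheta\,d\ln u$ with $\vartheta\in\Cb$. By the Jordan-H\"older theorem,
\[
2\theta\,d\ln x+2\eta_{\nu\theta}-\beta=\vartheta\,d\ln(u\circ\mu)+d\ln w
\]
for one such $\vartheta$ and some $w\in K((x))^*$. Let $u_0,w_0\in K^*$ be the leading coefficients of $u\circ\mu$ and $w$. Taking the coefficient of $x^0$ at fixed $x$, we get $2\eta_{\nu\theta}=\beta+\vartheta\,d\ln u_0+d\ln w_0\in\EC$. Finally $\eta_{\nu,-\theta}+\eta_{\nu\theta}\in\EQ$, because $B_\nu$ is traceless.
\end{proof}

For $n=3$ and $(a_1,a_2,a_3)=(0,1,t)$, part (i) applies to every algebraic solution of Painlev\'e VI that comes from a system \eqref{fuchs} with rational exponents. This includes the 45 exceptional classes of \cite{LT}, whatever the genus of the solution curve.

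\begin{rmk}
Let $\mathcal B$ be a finite unramified cover of the configuration space of the poles on which $\omega$ is single-valued. The tau function is holomorphic on the universal cover \cite{Miwa,Malgrange}, and its zeros define the Malgrange divisor $\Theta$ on $\mathcal B$. In the situation of Theorem~\ref{theotwo}(i), some power $\tau^m$ is a regular function on $\mathcal B$ with divisor $m\Theta$. So $\Theta$ is torsion in the Picard group of $\mathcal B$. For Painlev\'e VI, this says that the Malgrange divisor of the solution curve is torsion modulo the points above $t=0,1,\infty$, in the spirit of the Manin-Drinfeld theorem.
\end{rmk}

\subsubsection{Rank three}

The factor $\prod\Delta_{\nu\theta}^{\,\theta}$ cannot be removed from \eqref{introprod} in general. Our example is a direct image of a rank one connection, a construction which underlies the solutions of \cite{KK,Korotkin}.

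Let $C$ be the elliptic curve $w^3=z(z-1)$, with origin at the point $O$ above $z=\infty$ and with the holomorphic differential $\varpi=dz/w^2$. Take $K=\Cb(C)$. Let $P_1\in C(K)$ be the generic point, and put $P_2=2P_1$ (in the group law) and $t=z(P_2)$.

\begin{theo}\label{theothree}
There is a complete algebraic solution of rank three over $K$, with poles $0,1,t,\infty$, irreducible monodromy and exponents
\[
\bigl(0,\tfrac13,\tfrac23\bigr),\qquad \bigl(0,\tfrac13,\tfrac23\bigr),\qquad \bigl(\tfrac12,0,0\bigr),\qquad \bigl(-\tfrac76,-\tfrac56,-\tfrac12\bigr),
\]
whose tau function is an algebraic function times $\exp\int^{P_1}\varpi$. This tau function is not a product of complex powers of algebraic functions. In particular, it is transcendental.
\end{theo}

\begin{proof}
Choose $f\in K(C)$ with divisor $(P_2)+(O)-2(P_1)$, and let $\mathcal L=\mathcal O_C\bigl(4(O)-(P_1)\bigr)$. The direct image of $\mathcal L$ under the map $z:C\to\Pb^1$ has rank three and degree zero. It is trivial, because $\mathcal L\bigl(-3(O)\bigr)=\mathcal O_C\bigl((O)-(P_1)\bigr)$ has no sections. Take a basis $s_1,s_2,s_3$ of $H^0(\mathcal L)$ and set
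\[
Y=(s_1,s_2,s_3)^T\,f^{1/2}\exp\int\varpi .
\]
The $s_j$ form a basis of $K(C)$ over $K(z)$. Hence $dY=\Omega Y$ for a matrix $\Omega$ of 1-forms over $K(z)$, and $d-\Omega$ is integrable.

If $s$ is a local generator of $\mathcal L$, then $sf^{1/2}$ has order $\frac12$ at $P_2$, order $-\frac72$ at $O$, and order $0$ at all other points, including $P_1$. The map $z$ is totally ramified above $0,1,\infty$ and unramified elsewhere. So $\Omega$ has only logarithmic poles, along $z=0,1,t,\infty$, with the stated exponents. Any such connection on the trivial bundle has the form \eqref{Omega}. The solution is complete because $t$ is non-constant.

The monodromy is induced from a character of the punctured curve $C$ along a cyclic cover of degree three. The three conjugates of this character are distinguished by their local monodromies above $t$. The induced representation is therefore irreducible.

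We now compute the forms $\eta_{\nu\theta}$. If $x^\theta(g+O(x))$ is a local solution of $dY=\Omega Y$, then $A_\nu g=\theta g$ and $dg=B_\nu g$. At $\nu=0,1,\infty$, three such solutions are obtained by grouping the terms of the Puiseux expansion of $Y$ according to the exponent modulo $1$. Their leading vectors are independent, since the $s_j$ generate the direct image. These vectors are algebraic over $K$, because $\exp\int\varpi$ has constant Taylor coefficients at a fixed point of $C$. Hence $\eta_{\nu\theta}\in\EQ$ at these three poles.

At $z=t$, the only non-zero exponent is $\frac12$, and it belongs to the branch of $Y$ at $P_2$. The leading vector of this branch is a non-zero algebraic vector times $\exp\int^{P_2}\varpi$. So $\eta_{t,1/2}\equiv P_2^*\varpi=2P_1^*\varpi$ modulo $\EQ$. Theorem~\ref{theomain}(i) gives
\[
\omega\equiv\tfrac12\,\eta_{t,1/2}\equiv P_1^*\varpi\pmod{\EQ}.
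\]

It remains to see that $\varpi\notin\EC$. Any element of $\EC$ can be written as $\sum_m\gamma_m\,d\ln f_m$ with the $\gamma_m$ linearly independent over $\Qb$. If it has no residues on $C$, then each $f_m$ has no zeros or poles and is constant. Thus $\EC$ contains no non-zero holomorphic differential.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Andre} Y. Andr\'e, \textit{Sur la conjecture des $p$-courbures de Grothendieck-Katz et un probl\`eme de Dwork}, in: Geometric aspects of Dwork theory, de Gruyter (2004), 55--112.

\bibitem{BK} R. Bezrukavnikov, D. Kaledin, \textit{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{Boalch} P. Boalch, \textit{The fifty-two icosahedral solutions to Painlev\'e VI}, J. Reine Angew. Math. \textbf{596} (2006).

\bibitem{Bost} J.-B. Bost, \textit{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

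\bibitem{CC} D. V. Chudnovsky, G. V. Chudnovsky, \textit{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. \textbf{1135} (1985), 52--100.

\bibitem{CS} K. Corlette, C. Simpson, \textit{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. \textbf{144} (2008).

\bibitem{Cousin} G. Cousin, \textit{Algebraic isomonodromic deformations of logarithmic connections on the Riemann sphere and finite braid group orbits on character varieties}, arXiv:1501.02753.

\bibitem{DM} B. Dubrovin, M. Mazzocco, \textit{Monodromy of certain Painlev\'e VI transcendents and reflection groups}, Invent. Math. \textbf{141} (2000).

\bibitem{GIL} O. Gamayun, N. Iorgov, O. Lisovyy, \textit{Conformal field theory of Painlev\'e VI}, arXiv:1207.0787.

\bibitem{ILP} A. Its, O. Lisovyy, A. Prokhorov, \textit{Monodromy dependence and connection formulae for isomonodromic tau functions}, Duke Math. J. \textbf{167} (2018).

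\bibitem{IS} J. Iyer, C. Simpson, \textit{Torsion of extended Chern-Simons classes for canonical extensions of flat bundles}, arXiv:2608.20877.

\bibitem{JM} M. Jimbo, T. Miwa, \textit{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D \textbf{2} (1981), 407--448.

\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, \textit{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I}, Physica D \textbf{2} (1981), 306--352.

\bibitem{JLR} N. Joshi, T. Lasic Latimer, P. Roffelsen, \textit{On difference-differential Lax pairs and integrals of Painlev\'e equations in finite characteristic}, arXiv:2607.06980.

\bibitem{JR} N. Joshi, P. Roffelsen, \textit{On integrals of non-autonomous dynamical systems in finite characteristic}, arXiv:2602.09298.

\bibitem{Katz} N. Katz, \textit{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

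\bibitem{KK} A. Kitaev, D. Korotkin, \textit{On solutions of the Schlesinger equations in terms of $\Theta$-functions}, Int. Math. Res. Not. (1998).

\bibitem{Kontsevich} M. Kontsevich, \textit{Noncommutative identities}, arXiv:1109.2469.

\bibitem{Korotkin} D. Korotkin, \textit{Solution of matrix Riemann-Hilbert problems with quasi-permutation monodromy matrices}, Math. Ann. \textbf{329} (2004).

\bibitem{LL1} Y. H. J. Lam, D. Litt, \textit{Algebraicity and integrality of solutions to differential equations}, arXiv:2501.13175.

\bibitem{LL2} Y. H. J. Lam, D. Litt, \textit{$p$-curvature and non-abelian cohomology}, arXiv:2601.07933.

\bibitem{LT} O. Lisovyy, Yu. Tykhyy, \textit{Algebraic solutions of the sixth Painlev\'e equation}, arXiv:0809.4873.

\bibitem{LPT} F. Loray, J. V. Pereira, F. Touzet, \textit{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016).

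\bibitem{Malgrange} B. Malgrange, \textit{Sur les d\'eformations isomonodromiques. I}, Progr. Math. \textbf{37}, Birkh\"auser (1983).

\bibitem{Mangazeev} V. Mangazeev, \textit{Picard solution of Painlev\'e VI and related tau-functions}, arXiv:1002.2327.

\bibitem{Masuda} T. Masuda, \textit{On a class of algebraic solutions to Painlev\'e VI equation, its determinant formula and coalescence cascade}, arXiv:nlin/0202044.

\bibitem{Miwa} T. Miwa, \textit{Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions}, Publ. RIMS \textbf{17} (1981).

\bibitem{Reznikov} A. Reznikov, \textit{All regulators of flat bundles are torsion}, Ann. of Math. \textbf{141} (1995).

\end{thebibliography}
\end{document}
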